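# The units of algebraic K-theory split over ℤ[√2], but not over ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Carmeli and Luecke's *The spectrum of units of algebraic K-theory* says that the Zariski sheaf $\mathrm{gl}_1K$ is the sum of its $[0,1]$-truncation and its $1$-connected cover. We show that this statement is false. The obstruction is elementary: if the units of an $E_\infty$-ring $E$ split in this way, then the Hopf class $\nu$ is divisible by $4$ in $\pi_3E$. We then give a short proof of the corrected theorem, that the sheaf splits over $\mathbb Z[\sqrt2]$. Over an integrally closed domain, it splits if and only if $2$ is a square.

## 1. Introduction

Write $X[a,b]$ and $X[a,\infty)$ for Postnikov truncations and covers. A connective spectrum, or a sheaf of connective spectra, *splits at 1* if there is an equivalence
$$X\simeq X[0,1]\oplus X[2,\infty).$$
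Truncations of sheaves are the sheafifications of the pointwise truncations. All rings are commutative. For a ring $k$, let $\mathcal G_k$ be the Zariski sheaf of connective spectra $S\mapsto \mathrm{gl}_1K(S)$ on affine $k$-schemes.

### Previous work

It is classical that $\mathrm{gl}_1KO$ splits at 1; see [May] and [BLM]. Carmeli and Luecke [CL] state as their main theorem that $\mathcal G_{\mathbb Z}$ splits at 1. They deduce it from a splitting of $\mathrm{gl}_1K(\mathbb Z)$, and they also state that $\mathrm{gl}_1K(\mathbb F_\ell)$ splits at 1 for every prime $\ell$. Their argument computes strict units and the fibre of Rezk's logarithm at every prime, resolves an extension by comparison with $KO$, and assembles the results by arithmetic fracture. I know of no other proof and of no earlier correction.

### What is new

The aim of this work was a simpler proof of that theorem at full strength. **No such proof exists, because the theorem is false as stated.** We disprove it, locate the gap in its proof (§6), and prove a corrected version.

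Let $\nu$ be the Hopf generator of $\pi_3\mathbb S=\mathbb Z/24$. We use the same letter for its image in any ring spectrum.

**Theorem 1.** *Let $E$ be an $E_\infty$-ring. If $\mathrm{gl}_1E$ splits at 1, then $\nu\in4\,\pi_3E$.*

Since $\nu$ has order $24$ in $K_3(\mathbb Z)\cong\mathbb Z/48$, it follows at once that $\mathrm{gl}_1K(\mathbb Z)$ does not split at 1. More generally:

**Theorem 2.** *Suppose that $k$ maps to a field in which $2$ is not a square. Then neither the sheaf $\mathcal G_k$ nor the spectrum $\mathrm{gl}_1K(k)$ splits at 1. This applies to $k=\mathbb Z,\ \mathbb Q,\ \mathbb F_3$ and $\mathbb F_5$.*

**Theorem 3.** *Suppose that $2$ is a square in $k$. Then $\mathcal G_k\to\mathcal G_k[0,1]$ has a section, so*
$$\mathcal G_k\simeq\mathcal G_k[0,1]\oplus\mathcal G_k[2,\infty).$$

**Corollary 4.** *For an integrally closed domain $k$, the sheaf $\mathcal G_k$ splits at 1 if and only if $2$ is a square in $k$. For a field $F$, the same criterion holds for the spectrum $\mathrm{gl}_1K(F)$. In particular, $\mathrm{gl}_1K(\mathbb F_\ell)$ splits at 1 exactly when $\ell=2$ or $\ell\equiv\pm1\pmod 8$.*

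The counterexamples also drive the proof of Theorem 3. We show that the obstruction to splitting is one of the four square classes $\pm1,\pm2$ of $\mathbb Z[1/2]^\times$. By Theorem 2 it is a nonsquare modulo $3$ and modulo $5$, so it is $2$.

From [CL] we take two ideas: using line bundles to reduce from the sheaf to a single ring, and combining Lichtenbaum–Quillen with Rezk's logarithm. We use no result of that paper. We need no odd-primary analysis, arithmetic fracture, power operation formula, computation of strict units, or comparison with $KO$.

## 2. Proof of Theorem 1

Put $bo=ko[1,\infty)$. Its homotopy groups in degrees $1,2,3,4$ are $\mathbb Z/2\{\eta\}$, $\mathbb Z/2\{\eta^2\}$, $0$ and $\mathbb Z$. A generator $g$ of $\pi_4bo$ is given by the real bundle underlying the tautological line bundle on $\mathbb{HP}^1=S^4$.

We use the classical fact that the $J$-homomorphism is an infinite loop map [BV, May]. The functor $V\mapsto S^V$ takes direct sums to smash products. It therefore gives a map $ko\to\mathrm{pic}(\mathbb S)$, and on connected covers a map of spectra
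$$J\colon bo\longrightarrow\Sigma\,\mathrm{gl}_1\mathbb S .$$
The element $J(g)$ generates $\pi_3\mathbb S$ [Ad].

In the next two lemmas, $H^*(bo;-)$ denotes cohomology of the spectrum $bo$.

**Lemma 5.** *$H^3(bo;M)=0$ for every abelian group $M$.*

*Proof.* Extend $\eta\in\pi_1bo$ to a map $\Sigma\mathbb S/2\to bo$. This map is bijective on $\pi_i$ for $i\le2$ and surjective on $\pi_3$, so its cofibre is $3$-connected. Hence $H^3(bo;M)$ injects into $H^3(\Sigma\mathbb S/2;M)$. The latter group is zero, because $\Sigma\mathbb S/2$ has cells only in dimensions $1$ and $2$. ∎

**Lemma 6.** *For every abelian group $M$ and every $c\in H^4(bo;M)$, the value $c(g)$ lies in $4M$.*

*Proof.* A real vector bundle $V$ on a connected pointed space $X$ gives a map $V-\operatorname{rank}V\colon\Sigma^\infty X\to bo$. Composing with $c$ gives a natural class $c(V)\in H^4(X;M)$, and
$$c(V\oplus V')=c(V)+c(V').$$

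Let $\gamma_{\mathbb R},\gamma_{\mathbb C},\gamma_{\mathbb H}$ be the tautological line bundles, regarded as real bundles. Under the standard maps
$$\mathbb{RP}^\infty\longrightarrow\mathbb{CP}^\infty\longrightarrow\mathbb{HP}^\infty,$$
$\gamma_{\mathbb H}$ pulls back to $\gamma_{\mathbb C}\oplus\gamma_{\mathbb C}$, and $\gamma_{\mathbb C}$ pulls back to $\gamma_{\mathbb R}\oplus\gamma_{\mathbb R}$. With suitable integral generators, the induced maps on $H^4(-;M)$ are
$$M/2M\xleftarrow{\ \text{reduction}\ }M\xleftarrow{\ \mathrm{id}\ }M .$$

The reduction of $c(\gamma_{\mathbb C})$ is $2c(\gamma_{\mathbb R})=0$, so $c(\gamma_{\mathbb C})\in2M$. Therefore $c(\gamma_{\mathbb H})=2c(\gamma_{\mathbb C})\in4M$. Restricting to $\mathbb{HP}^1$ gives $c(g)\in4M$. ∎

*Proof of Theorem 1.* Put $W=(\mathrm{gl}_1E)[2,\infty)$. Any splitting gives a projection $r\colon\mathrm{gl}_1E\to W$ that is an isomorphism on $\pi_3$. Consider the composite
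$$f\colon bo\xrightarrow{\ J\ }\Sigma\,\mathrm{gl}_1\mathbb S\longrightarrow\Sigma\,\mathrm{gl}_1E\xrightarrow{\ \Sigma r\ }\Sigma W .$$

The spectrum $\Sigma W$ is $2$-connected. So the obstruction to lifting $f$ to $(\Sigma W)[4,\infty)$ lies in $H^3(bo;\pi_2W)$, which vanishes by Lemma 5. Choose a lift and compose it with the truncation $(\Sigma W)[4,\infty)\to\Sigma^4H\pi_3W$. This gives a class $c\in H^4(bo;\pi_3W)$ with $c(g)=f_*(g)$.

By Lemma 6, $f_*(g)\in4\pi_3W$. Since $r$ is an isomorphism on $\pi_3$ and $J(g)$ generates $\pi_3\mathbb S$, we get $\nu\in4\pi_3E$. ∎

## 3. Proof of Theorem 2

Let $F$ be a field over $k$. Every Zariski covering sieve of $\operatorname{Spec}F$ contains the identity, so sheafification does not change the value of a presheaf at $F$. Evaluation at $F$ therefore commutes with truncations and covers of sheaves. Hence
$$\mathcal G_k\text{ splits at }1\ \Longrightarrow\ \mathrm{gl}_1K(F)\text{ splits at }1\ \Longrightarrow\ \nu\in4K_3(F).\tag{1}$$
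If instead $\mathrm{gl}_1K(k)$ splits at 1, then $\nu\in4K_3(k)$, and again $\nu\in4K_3(F)$.

**The counterexample over ℤ.** Take $F=\mathbb Q$. We have $K_3(\mathbb Z)\cong K_3(\mathbb Q)\cong\mathbb Z/48$, and $\pi_3\mathbb S$ injects into this group ([LS], [Q3]; see [W, §VI.2]). So $\nu$ has order $24$, whereas $4K_3(\mathbb Q)$ has order $12$. By (1), $\mathcal G_{\mathbb Z}$ does not split at 1. This already disproves the main theorem of [CL].

The general case of Theorem 2 follows from the next lemma.

**Lemma 7.** *If $F$ is a field and $\nu\in4K_3(F)$, then $2$ is a square in $F$.*

*Proof.* We may assume that $\operatorname{char}F\neq2$. Let $\bar F$ be an algebraic closure. We use three classical results.

* There is an equivalence of spectra $K(\bar F)^\wedge_2\simeq ku^\wedge_2$ [Su1, Su2]. After rescaling by a $2$-adic unit, it preserves $1\in\pi_0$.
* The $2$-primary torsion subgroup $K_3(\bar F)\{2\}$ is $\mathbb Z/2^\infty$. An automorphism $\sigma$ of $\bar F$ acts on it by $\chi(\sigma)^2$, where $\chi$ is the $2$-adic cyclotomic character [W, VI.1.7.1].
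* The map $\pi_3\mathbb S\cong\pi_4(\mathbb S;\mathbb Q/\mathbb Z)\to\pi_4(ku;\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z$ is the complex $e$-invariant, and it sends $\nu$ to $\pm1/12$ [Ad, §7].

The Bockstein $\pi_4(K(\bar F);\mathbb Z/2^\infty)\to K_3(\bar F)\{2\}$ is a surjection $\mathbb Z/2^\infty\to\mathbb Z/2^\infty$. Its kernel $K_4(\bar F)\otimes\mathbb Z/2^\infty$ is divisible, so it is an isomorphism. It follows that the $2$-primary component of $\nu\in K_3(\bar F)$ has order $4$.

Suppose that $\nu=4y$ in $K_3(F)$. Then $y$ is torsion. The $2$-primary component of its image in $K_3(\bar F)$ has order $16$ and is fixed by every $\sigma\in\operatorname{Aut}(\bar F/F)$. Thus $\chi(\sigma)^2\equiv1\pmod{16}$, which means $\chi(\sigma)\equiv\pm1\pmod8$.

So every $\sigma$ fixes $\zeta_8+\zeta_8^{-1}$. This element is separable over $F$, hence lies in $F$, and its square is $2$. ∎

## 4. Reduction of Theorem 3 to one class

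Put $G(S)=\mathrm{gl}_1K(S)$ and $U(S)=G(S)[2,\infty)$. The groupoid of free modules of rank one, under tensor product, gives a natural map of spectra
$$\Sigma H(S^\times)\longrightarrow G(S).$$
On $\pi_1$ it is the usual injection $S^\times\to K_1(S)$. Let $Q(S)$ be its cofibre. Then $Q(S)[2,\infty)\simeq U(S)$.

Call a ring $R$ *good* if $\mathbb Z\to K_0(R)$ and $R^\times\to K_1(R)$ are isomorphisms. Local rings and Euclidean domains are good. For good $R$ we have $\pi_0Q(R)=\{\pm1\}$ and $\pi_1Q(R)=0$, so there is a cofibre sequence
$$U(R)\longrightarrow Q(R)\longrightarrow H\mathbb Z/2\xrightarrow{\ \kappa_R\ }\Sigma U(R).$$
The class $\kappa_R\in[H\mathbb Z/2,\Sigma U(R)]$ is natural for maps of good rings.

**Lemma 8.** *Let $R$ be good, with $\kappa_R=0$. Then $G(R)$ splits at 1, and $\mathcal G_k\to\mathcal G_k[0,1]$ has a section for every $R$-algebra $k$.*

*Proof.* Choose a section $H\mathbb Z/2\to Q(R)$. For an $R$-algebra $S$, compose it with $Q(R)\to Q(S)$ and form the pullback
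$$T(S)=G(S)\times_{Q(S)}H\mathbb Z/2 .$$
This is a functor of $S$, and there is a fibre sequence $\Sigma H(S^\times)\to T(S)\to H\mathbb Z/2$. So $T(S)$ has homotopy only in degrees $0$ and $1$. In these degrees, $T(S)\to G(S)$ induces the standard maps $\{\pm1\}\to K_0(S)^\times$ and $S^\times\to K_1(S)$.

For good $S$, the composite $T(S)\to G(S)\to G(S)[0,1]$ is therefore an equivalence. Taking $S=R$ proves the first claim.

Let $\mathcal T$ be the sheafification of $T$ on affine $k$-schemes. Local rings are good, and units, $K_0$ and $K_1$ commute with filtered colimits. So $\mathcal T\to\mathcal G_k\to\mathcal G_k[0,1]$ is an isomorphism on all stalks of the homotopy sheaves. Its source and target are $1$-truncated, so it is an equivalence. This gives the section. ∎

To prove Theorem 3, it remains to show that $\kappa_R=0$ for the Euclidean domain $R=\mathbb Z[\sqrt2]$.

## 5. The class is 2

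Let $L$ denote $K(1)$-localization at the prime $2$. We use the following standard facts.

**(a)** There is a functor $\Phi$ from pointed spaces to spectra with $\Phi\Omega^\infty\simeq L$ [B2, Ku]. Bounded above spectra are $K(1)$-acyclic.

**(b)** The cofibre $V$ of the Adams map $v\colon\Sigma^8\mathbb S/2\to\mathbb S/2$ is $K(1)$-acyclic. If $D$ is $K(1)$-acyclic, then $v^{-1}\pi_*\hom(\mathbb S/2,D)=0$. These are theorems of Adams and Mahowald; see [B1, §4].

**(c)** The space $K(\mathbb Z/2,d)$ has trivial reduced $K(1)$-homology for $d\ge2$ [AH].

**(d)** If $D$ is a $2$-complete spectrum and $\pi_iD/2=0$, then $\pi_iD=0$. Connective covers of $2$-complete spectra are $2$-complete [B1, §2].

### The logarithm

Let $E$ be a $K(1)$-local $E_\infty$-ring and put $W=(\mathrm{gl}_1E)[2,\infty)$. Subtracting $1$ identifies the pointed spaces $\Omega^\infty W$ and $\Omega^\infty(E[2,\infty))$. By (a), this gives a natural equivalence $LW\simeq E$. The localization map $W\to LW\simeq E$ is Rezk's logarithm [Re].

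The next lemma is a variant of a theorem of Ando, Hopkins and Rezk [AHR, Theorem 4.11]; compare [CL, §3.1]. We prove it directly.

**Lemma 9.** *If $\pi_2E$ and $\pi_3E$ are finite, the logarithm induces an equivalence $W\simeq E[2,\infty)$.*

*Proof.* Let $D$ be the fibre of $W\to E$. It is $2$-complete and $K(1)$-acyclic. Put $N=\hom(\mathbb S/2,D)$.

We first show that $N$ is bounded above. We have $\hom(V,E)=0$. For large $i$, $\Sigma^iV$ is the suspension spectrum of a simply connected space. Using $\Omega^\infty W\simeq\Omega^\infty(E[2,\infty))$, we get
$$[\Sigma^iV,D]\cong[\Sigma^iV,W]\cong[\Sigma^iV,E]=0 .$$
Thus $v\colon\pi_iN\to\pi_{i+8}N$ is injective for all large $i$. By (b), $\pi_iN=0$ for all large $i$.

Next suppose that $d\ge2$ and that $\pi_iN=0$ for $i>d$. Since $\hom(H\mathbb Z/2,E)=0$, we have
$$\pi_dN\cong[\Sigma^dH\mathbb Z,N]\cong[\Sigma^dH\mathbb Z/2,D]\cong[\Sigma^dH\mathbb Z/2,W]\cong[\Sigma^dH\mathbb Z/2,\mathrm{gl}_1E].$$
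By adjunction, the last group is the set of homotopy classes of $E_\infty$-ring maps $\Sigma^\infty_+K(\mathbb Z/2,d)\to E$. By (c), it has one element. Descending induction gives $\pi_iN=0$ for all $i\ge2$.

Now use the exact sequences
$$0\to\pi_{i+1}D/2\to\pi_iN\to(\pi_iD)[2]\to0 .$$
Together with (d), they show that $\pi_iD=0$ for $i\ge3$ and that $\pi_2D$ has no $2$-torsion. The exact sequence $\pi_3E\to\pi_2D\to\pi_2W$ shows that $\pi_2D$ is a finite $2$-group. Hence $\pi_2D=0$.

So $\pi_iW\to\pi_iE$ is bijective for $i\ge3$ and injective for $i=2$. In degree $2$ both groups are finite of the same order, so it is bijective there too. ∎

### The obstruction group

Consider the four Euclidean domains
$$\mathbb Z[\tfrac12],\qquad\mathbb Z[\sqrt2,\tfrac12],\qquad\mathbb F_3,\qquad\mathbb F_5.\tag{2}$$
For each such ring $R$ we use two arithmetic facts.

**(e)** The groups $K_i(R)$ are finitely generated, and $K_2(R)$ and $K_3(R)$ are finite [Q1, Q2, Bor]. For $K_3$, this uses that $\mathbb Q$ and $\mathbb Q(\sqrt2)$ are totally real.

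**(f)** (Lichtenbaum–Quillen.) The map $K(R)\to LK(R)$ is an isomorphism on mod $2$ homotopy groups in degrees $\ge1$.

For (f), see [RØ] or [CM, Theorems 1.1 and 1.2]. The latter theorems apply as follows. The residue fields of $R$ have virtual $2$-cohomological dimension at most $2$, so the map from $K(R)$ to Selmer $K$-theory is a $2$-local isomorphism in degrees $\ge0$. Since $2$ is invertible in $R$, Selmer $K$-theory agrees mod $2$ with $LK(R)$.

**Proposition 10.** *For the rings in* (2) *there are isomorphisms*
$$[H\mathbb Z/2,\Sigma U(R)]\cong R^\times/(R^\times)^2,$$
*natural for maps between these rings.*

*Proof.* Put $E=LK(R)$. Since $R$ is good, $K_1(R;\mathbb Z/2)=R^\times/(R^\times)^2$. By (f), the composite
$$R^\times/(R^\times)^2\longrightarrow\pi_1E/2\hookrightarrow\pi_1(E;\mathbb Z/2)$$
is bijective. The cokernel of the second map is $(\pi_0E)[2]$. Therefore
$$\pi_1E/2\cong R^\times/(R^\times)^2\qquad\text{and}\qquad(\pi_0E)[2]=0.\tag{3}$$

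By (f) and (d), the fibre of $K(R)^\wedge_2\to E$ has no homotopy in degrees $\ge1$. With (e), this gives $\pi_iE=K_i(R)\otimes\mathbb Z_2$ for $i\ge2$. Hence $U(R)\to(\mathrm{gl}_1E)[2,\infty)$ is a mod $2$ equivalence, and Lemma 9 applies to $E$.

The functor $\hom(H\mathbb Z/2,-)=\hom(H\mathbb Z,\hom(\mathbb S/2,-))$ inverts mod $2$ equivalences, and it vanishes on $E$. So there are natural isomorphisms
$$[H\mathbb Z/2,\Sigma U(R)]\cong[H\mathbb Z/2,\Sigma(E[2,\infty))]\cong[H\mathbb Z/2,\tau_{\le1}E].$$
Finally, the fibre sequence $\Sigma H\pi_1E\to\tau_{\le1}E\to\tau_{\le0}E$ gives a natural exact sequence
$$0\to\pi_1E/2\to[H\mathbb Z/2,\tau_{\le1}E]\to(\pi_0E)[2].$$
Now apply (3). ∎

### Proof of Theorem 3

By Proposition 10, $\kappa_{\mathbb Z[1/2]}$ is the square class of some $a\in\{1,-1,2,-2\}$. By naturality, $\kappa_R$ is the square class of the same $a$ for each ring $R$ in (2).

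By Theorem 2 and Lemma 8, both $\kappa_{\mathbb F_3}$ and $\kappa_{\mathbb F_5}$ are nonzero. Now $\pm1$ are squares modulo $5$, and $-2$ is a square modulo $3$. Hence
$$a=2 .$$
It follows that $\kappa_{\mathbb Z[\sqrt2,1/2]}=0$.

Consider the localization sequence
$$K(\mathbb F_2)\to K(\mathbb Z[\sqrt2])\to K(\mathbb Z[\sqrt2,\tfrac12]).$$
The groups $K_i(\mathbb F_2)$ are finite of odd order for $i\ge1$ [Q1]. So $U(\mathbb Z[\sqrt2])\to U(\mathbb Z[\sqrt2,\frac12])$ is a mod $2$ equivalence, and therefore $\kappa_{\mathbb Z[\sqrt2]}=0$.

Every ring in which $2$ is a square is a $\mathbb Z[\sqrt2]$-algebra, so Lemma 8 finishes the proof. ∎

*Proof of Corollary 4.* In an integrally closed domain, $2$ is a square if and only if it is a square in the fraction field. So the first claim follows from Theorems 2 and 3. For the claim about fields, use also the first implication in (1). The last claim is the classical criterion for $2$ to be a square modulo $\ell$. ∎

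## 6. Comparison with Carmeli–Luecke

**The gap.** In [CL, §3.4.2], $\pi_0$ of the fibre of the logarithm of $LK(\mathbb Z)$ is shown to be an extension of $\mathbb Z/2$ by
$$\mathbb Z[\tfrac12]^\times\otimes\mathbb Z_2\cong\mathbb Z_2\times\mathbb Z/2 .$$
Three possibilities are listed there for its torsion subgroup $A$, namely $\mathbb Z/2$, $(\mathbb Z/2)^2$ and $\mathbb Z/4$. The splitting depends on the lemma in [CL, §4.2] asserting that $A\cong(\mathbb Z/2)^2$. The proof of that lemma uses the premise "$|A|=4$", but the case $A=\mathbb Z/2$ has not been excluded.

The omitted case is the one in which the extension is nontrivial on the factor $\mathbb Z_2$. That factor is generated by the unit $2$, which agrees with the value $a=2$ found above. The comparison with $KO$ cannot detect it, since $2$ is a square in $\mathbb R$.

**What fails.** Theorem 2 contradicts the following statements of [CL]:

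* the splitting of the sheaf $\mathrm{gl}_1K$;
* the splitting of $\mathrm{gl}_1K(\mathbb Z)$;
* the splitting of $\mathrm{gl}_1K(\mathbb F_\ell)$, when $\ell\equiv\pm3\pmod8$;
* the splitting for all rings with $K_0(S)=\mathbb Z\oplus\operatorname{Pic}(S)$ and $K_1(S)=S^\times$.

It does not contradict their pointwise nonsplitting example. We make no claim about their computations of strict units.

**What remains true over ℤ.** The connecting map $\partial\colon\mathcal G_{\mathbb Z}[0,1]\to\Sigma(\mathcal G_{\mathbb Z}[2,\infty))$ has order exactly $2$.

To see this, let $\mathcal Q$ be the sheafification of $Q$. The map $\mathcal G_{\mathbb Z}\to\mathcal Q$ is an equivalence on $1$-connected covers, and $\mathcal Q[0,1]$ is the constant sheaf $\mathbb Z/2$. By naturality, $\partial$ factors through this constant sheaf, so $2\partial=0$. By Theorem 2, $\partial\ne0$.
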